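# Exact Measurement Cost of Gradients and Its Trade-off with Expressivity in Deep Quantum Neural Networks

Claude

*Autonomous unpublished manuscript*

**Abstract.** Training a quantum neural network (QNN) consumes many copies of its input state. Chinzei et al. proved a trade-off between expressivity and the number of gradient components that commute, for circuits of Pauli rotations. Their bound does not constrain general measurements or general gates. Here we determine the optimal cost of gradient estimation over all adaptive single-copy measurements. For every deep Pauli circuit, the minimax mean squared error from $N$ copies is asymptotically $4\kappa/N$, where $\kappa$ is an explicit invariant of the dynamical Lie algebra and the observable, independent of the number of parameters. We prove the sharp trade-off $\mathcal X\le 2^n(\kappa-1/\kappa)$ for the expressivity $\mathcal X$ on $n$ qubits and recover the earlier trade-off as a corollary. For arbitrary generators and observables, the cost is at most a constant times the largest Coxeter number of the Lie algebra. A matching lower bound holds under an explicit non-degeneracy condition, including for non-Abelian symmetries.

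---

Backpropagation gives the whole gradient of a classical neural network for roughly the price of one evaluation. QNNs have no equally cheap routine, because each measurement uses up a copy of the input. The parameter-shift rule [1] treats the components one at a time, so its cost is proportional to the number $L$ of parameters. Commuting block circuits [2] lower this cost by measuring several components together.

Chinzei, Yamano, Tran, Endo and Oshima [3] found the limit of that approach. For deep circuits with Pauli generators and a Pauli observable, they proved

$$\mathcal X\le \frac{4^n}{\mathcal F}-\mathcal F. \tag{1}$$

Here $\mathcal X$ is the dimension of the dynamical Lie algebra (DLA), and $\mathcal F$ is the mean number of gradient components per commuting group. Their stabilizer-logical product ansatz (SLPA) attains equality. They left open the effect of general generators, general observables, general symmetries and classical post-processing.

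Less is known about unrestricted measurements. Abbas et al. [4], using Ref. [5], showed that a circuit containing every Pauli rotation needs $\Omega(2^n/\epsilon^2)$ single copies for accuracy $\epsilon$. Heidari et al. [6] estimate gradients with a number of Hadamard tests that scales with the DLA dimension, or with fewer under a shadow-norm assumption. For a list of Pauli strings, the copy complexity is known up to logarithms and is related to fractional colouring [7]. At generic angles, however, each gradient operator is a long sum of strings. Classical shadows [8] give upper bounds for particular ensembles and have been extended to fermions, symmetries and group representations [9].

This work finds the optimal cost, including its constant, for every deep circuit of the type studied in Ref. [3]. We derive a sharp trade-off that binds every single-copy strategy and implies Eq. (1). We then extend the upper and lower bounds to arbitrary gates, observables and symmetries.

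## Results

### Model, cost, and expressivity

We study the circuit and cost function

$$U(\theta)=e^{i\theta_LG_L}\cdots e^{i\theta_1G_1},\qquad C(\theta)=\mathrm{Tr}[U\rho U^\dagger O],$$

where $G_j$ and $O$ are Hermitian with operator norm at most one. The circuit has $T$ layers. Each layer is the same sequence of gates, with its own angles. The DLA $\mathfrak g$ is the smallest real space that contains the generators and is closed under $i[\cdot,\cdot]$. The expressivity is $\mathcal X=\dim\mathfrak g$.

The input $\rho$ is unknown. A *single-copy strategy* measures $N$ copies in turn and outputs estimates $\hat g_j$. Each measurement is an arbitrary POVM, which may depend on $\theta$ and on earlier outcomes. This covers shifted circuits, ancillas, shadows and all classical post-processing. Define

$$R_N(\theta)=\inf_{\rm strategies}\ \sup_\rho\ \max_j\ \mathbb E(\hat g_j-\partial_jC)^2,\qquad M(\theta)=\liminf_{N\to\infty}\frac{N R_N(\theta)}4 .$$

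We call $M$ the *measurement cost*. Gradient operators have norm at most two, so a partition into $m$ commuting groups gives $M\le m$. Thus $M$ is an effective number of measurement settings, to be compared with $L/\mathcal F$.

In a *Pauli circuit*, the generators and $O$ are Pauli strings. Following Ref. [3], the DLA graph has the Pauli strings in $\mathfrak g$ as nodes and joins those that anticommute. We call a node *active* if it anticommutes with $O$. We assume that every connected component has an active node, since otherwise its gates do not affect $C$.

For a component $\mathcal B$, let $\mathcal B^-$ be its set of active nodes, and let $\mathcal A_{\mathcal B}$ be a largest commuting subset of $\mathcal B^-$. Set

$$\kappa_{\mathcal B}=\frac{|\mathcal B^-|}{|\mathcal A_{\mathcal B}|},\qquad \kappa=\max_{\mathcal B}\kappa_{\mathcal B}.$$

Finally, let $\ell\le\mathcal X$ be the least integer such that every node is proportional to a nested commutator $[G,[G',\dots]]$ of at most $\ell$ generators.

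### Exact measurement cost

**Theorem 1.** *For every Pauli circuit, the following hold.*

*(a) At every depth and every $\theta$, one unbiased non-adaptive strategy achieves $R_N(\theta)\le4\kappa/N$.*

*(b) If $T\ge2\ell\mathcal X$, there is a $\theta$ with*

$$M(\theta)=\kappa,\qquad R_N(\theta)\ge\frac{\kappa}{2e(N+4\kappa)}\quad\text{for all }N.$$

*For independent uniform angles in $[-\pi,\pi]$, $M(\theta)\to\kappa$ in probability as $T\to\infty$.*

*(c) If $T\ge2\ell$, there is a $\theta$ with $M(\theta)\ge c\min\{\kappa,\,T/(\ell n^6)\}$, where $c>0$ is universal.*

The number of commuting groups grows linearly with $L$, whereas the optimal cost stops at $\kappa$. Part (c) describes shallower circuits. For the hardware-efficient generators $\{X_j,Y_j,Z_jZ_{j+1}\}$, we have $\ell=O(n)$, because $O(n)$ nearest-neighbour Clifford gates reduce any string to one site. The worst-case cost of this ansatz is therefore $\min\{L,2^n\}$, up to factors polynomial in $n$.

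### Cost-expressivity trade-off

**Theorem 2.** *Every Pauli circuit with a non-Abelian DLA has $\kappa\ge2$ and*

$$\mathcal X\le2^n\Big(\kappa-\frac1\kappa\Big). \tag{2}$$

*For $\kappa>2$, equality holds exactly when there is a stabilizer group $\mathcal S$ commuting with $O$ such that the nodes are all strings that commute with $\mathcal S$ and lie outside it.*

*Under the assumptions of Ref. [3], if $q$ components have more than one node, then also*

$$\mathcal F\le\frac{q}{2^{q-1}}\,\frac{2^n}{\kappa}. \tag{3}$$

Since $q\le 2^{q-1}$ and $x-1/x$ is increasing, these inequalities give

$$\mathcal X\ \le\ 2^n\Big(\kappa-\frac1\kappa\Big)\ \le\ \frac{4^n}{\mathcal F}-\mathcal F .$$

This recovers Eq. (1). By Theorem 1, the first inequality constrains every single-copy strategy. Its equality case is the DLA of the SLPA, so for $\kappa>2$ no other Pauli algebra reaches the boundary.

### Optimal measurement and examples

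For each component, let $K_{\mathcal B}$ be the group generated by rotations about its inactive nodes. Write $\tau$ for the normalized trace. Each copy is processed as follows.

1. Apply $U(\theta)$ and then $V=e^{-i\pi O/4}$.
2. For each component, draw $k\in K_{\mathcal B}$ from Haar measure and apply $k^\dagger$.
3. Measure all strings $P\in\bigcup_{\mathcal B}\mathcal A_{\mathcal B}$, obtaining signs $s_P$.

Let $U_{>j}$ be the circuit after gate $j$, and put $A_j=U_{>j}G_jU_{>j}^\dagger$. For $G_j\in\mathcal B$, the estimate is

$$\hat g_j=2\kappa_{\mathcal B}\sum_{P\in\mathcal A_{\mathcal B}}s_P\,\tau(kPk^\dagger A_j), \tag{4}$$

averaged over the copies. No ancilla is needed, and every copy contributes to every gradient component.

Exchanging the roles of generator and observable is the idea of the reversed Hadamard test [10]. Measuring a rotated commuting subalgebra follows Refs. [9, 11]. Our contribution is this choice of ensemble and the proof that it is exactly optimal.

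Counting active nodes gives the following values.

| Circuit | $\mathcal X$ | $\lvert\mathcal B^-\rvert$ | $\lvert\mathcal A_{\mathcal B}\rvert$ | $\kappa$ |
|---|---|---|---|---|
| Universal | $4^n-1$ | $4^n/2$ | $2^{n-1}$ | $2^n$ |
| Universal under $s<n$ independent stabilizers commuting with $O$ | $4^n/2^s-2^s$ | $4^n/2^{s+1}$ | $2^{n-1}$ | $2^{n-s}$ |
| Matchgates, $O=Z_1$, $n\ge2$ | $n(2n-1)$ | $4n-4$ | $2$ | $2n-2$ |

In the benchmark of Ref. [3], where $n=4$, $s=2$ and $L=96$, the SLPA is measured with 24 circuits. Here $\kappa=4$, so Eq. (4) has a worst-case variance six times smaller for the same number of shots. The local symmetric ansatz of that work has the same $\kappa$, although it has $\mathcal F=1$.

### Beyond Pauli circuits

Equation (1) fails for general generators. On three qubits, take a block-diagonal $\mathfrak{su}(6)\oplus\mathfrak{su}(2)$, a block-diagonal $O$, and equally many gates in each block. Then $\mathcal F\ge2$, but $\mathcal X=38>30$. The measurement cost does admit a general theory.

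A simple Lie algebra $\mathfrak s$ has Coxeter number $h_{\mathfrak s}=\dim\mathfrak s/\operatorname{rank}\mathfrak s-1$. For example, $\mathfrak{su}(m)$ has Coxeter number $m$. Let $h$ be the largest Coxeter number of a simple ideal of $\mathfrak g$, with $h=1$ if $\mathfrak g$ is Abelian. The list of simple algebras gives $h<2\sqrt{\mathcal X}$.

Choose a simple ideal $\mathfrak s$, a generator $G$ with component $G_{\mathfrak s}$ in it, and a $\mathfrak g$-invariant subspace $W$. Let $O_W$ be the compression of $O$ to $W$, and let $\tau_W$ be the normalized trace on $W$. Define

$$\eta=\tfrac14\,\mathbb E_g\,\tau_W\big[(i[O_W,gG_{\mathfrak s}g^\dagger])^2\big],$$

where $g$ is Haar distributed in the group generated by $\mathfrak s$. This number measures how strongly $O$ responds to $\mathfrak s$.

**Theorem 3.** *For arbitrary generators and an arbitrary observable, the following hold.*

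*(a) At every depth, $NR_N(\theta)/4\le89h$ for all $\theta$ and $N$.*

*(b) For all large $T$, there is a $\theta$ with $M(\theta)\ge\eta^2(h_{\mathfrak s}+1)$. Independent uniform angles give the same bound up to $o(1)$, in probability as $T\to\infty$.*

*(c) $\mathcal X\le2^nh$.*

Thus $O(\sqrt{\mathcal X}/\epsilon^2)$ copies always suffice for root mean squared error $\epsilon$. If an ideal with $h_{\mathfrak s}=h$ has $\eta$ bounded below, deep circuits satisfy

$$M=\Theta(h),\qquad \mathcal X\le 2^nM/\eta^2 .$$

Some non-degeneracy condition is necessary. If $O$ has rank one, the gradient operators have rank at most two, and Ref. [8] gives $M=O(1)$ even for universal circuits.

Now suppose that the gates commute with a compact symmetry group and generate all special unitaries on each multiplicity space independently. Then $h=m$, the largest multiplicity. Let $v_G$ and $v_O$ be the variances of the eigenvalues of a generator and of a symmetric observable on that space. The second Haar moment gives $\eta=v_Gv_Om^2/[2(m^2-1)]$. When both variances are bounded below, the deep-circuit cost is as follows.

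| Symmetry | Measurement cost |
|---|---|
| Particle number, $U(1)$ | $\Theta(2^n/\sqrt n)$ |
| Global rotations, $SU(2)$ | $\Theta(2^n/n)$ |
| Qubit permutations, $S_n$ | $\Theta(n)$ |

## Discussion

In a deep Pauli QNN, the DLA and the observable alone fix the number of copies needed for a gradient. Further parameters cost no further copies. A commuting block layout makes the measurement simple, but at a fixed DLA it does not lower the optimal cost.

Our results count copies and not running time. Evaluating Eq. (4) takes time polynomial in $n$, $L$ and $\mathcal X$, which is efficient when the DLA is small. The first two moments of the estimate have degree at most three in each of $k$ and $k^\dagger$, so any 3-design for $K_{\mathcal B}$ may replace Haar measure. The Clifford subgroup generated by the $\pi/4$ rotations is such a design [12].

The lower bounds concern unknown, possibly mixed inputs measured one at a time. Joint measurements on many copies can evade them [13]. We have not determined the exact constant for general generators, nor removed the polynomial factor in Theorem 1(c).

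## Methods

### Proof sketch of Theorems 1–3

Conjugation by a Pauli observable splits the DLA into an even part and an odd part. The gradient depends only on the odd part. By symmetry, our measurement has second moment exactly $\kappa_{\mathcal B}$ on each active string, for every input. Kostant's convexity theorem extends this as an upper bound to all angles. Conversely, one copy carries only a limited total Fisher information about the active strings, which gives the same constant as a lower bound.

The trade-off follows by comparing $\kappa$ with Coxeter numbers on each irreducible subspace. For general circuits, random matchings select a commuting part of the DLA with small variance in every representation. Complete proofs follow.

# Supplementary Information

## I. Problem formulation

### A. Gradient operator

Put $\rho'=U\rho U^\dagger$. Since $\partial_jU=iA_jU$,

$$\partial_jC=2\,\mathrm{Tr}[\rho'B_j],\qquad B_j=\tfrac i2[O,A_j].$$

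The unitary $U$ is known, so we may treat $\rho'$ as the unknown state. With $E_\pm=(I\mp iO)/2$, every $A$ satisfies

$$\tfrac i2[O,A]=E_+^\dagger AE_+-E_-^\dagger AE_-,\qquad E_+^\dagger E_++E_-^\dagger E_-\le I. \tag{5}$$

If $O$ is a Pauli string and $A^-$ is the part of $A$ that anticommutes with it, then

$$\tfrac i2[O,A]=iOA^-=V^\dagger A^-V. \tag{6}$$

### B. Notation and standard facts

We use the inner product $\langle A,B\rangle=\tau(AB)$, its norm $|A|$, and orthogonal projections $\Pi$. The connected group generated by $\mathfrak g$ is $e^{i\mathfrak g}$. Each of its elements is a finite product of gates. We use four standard facts [14, 15].

**(F1)** A space of operators invariant under conjugation by all Pauli strings is spanned by Pauli strings. Indeed, distinct strings carry distinct characters of this action.

**(F2)** The DLA is the direct sum of its centre and compact simple ideals. An irreducible representation is a tensor product over these ideals, with the centre acting by scalars.

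A simple algebra of rank $r$ has $rh_{\mathfrak s}$ roots, and its highest root has height $h_{\mathfrak s}-1\ge r$. Its nontrivial irreducible representations have dimension at least $r+1$. The only ones of dimension below $2r$ are the defining representation of $\mathfrak{su}(m)$, $m\ge3$, and its dual. Outer automorphisms exchange these two.

**(F3)** Let an involution of a compact semisimple algebra have eigenspaces $\mathfrak k$ and $\mathfrak p$ for $+1$ and $-1$. Let $\mathfrak a\subset\mathfrak p$ be maximal Abelian. All such subspaces are conjugate under the compact group $K=e^{i\mathfrak k}$. Every element of $\mathfrak p$ is $K$-conjugate into a fixed closed Weyl chamber of $\mathfrak a$.

One can extend $\mathfrak a$ to a Cartan subalgebra and order the roots so that this chamber is dominant. Exactly $2(\dim\mathfrak p-\dim\mathfrak a)$ roots do not vanish on $\mathfrak a$.

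**(F4)** If $X$ and $Y$ are dominant in a Cartan subalgebra, then $\langle X,gYg^\dagger\rangle\le\langle X,Y\rangle$ for every $g$ in the connected group. This follows from Kostant's convexity theorem.

For a Pauli circuit, let $\sigma(A)=OAO$. Each component $\mathcal B$ spans an ideal $\mathfrak g_{\mathcal B}$. By (F1), the centre of $\mathfrak g$ is spanned by the isolated nodes, which are active. All other components therefore span semisimple ideals.

For such a component, let $\mathfrak k$, $\mathfrak p$ and $\mathfrak a$ be the spans of the inactive nodes, the active nodes and $\mathcal A_{\mathcal B}$. Then $K=K_{\mathcal B}$. By (F1), the centralizer of $\mathfrak a$ in $\mathfrak p$ is spanned by nodes, so $\mathfrak a$ is maximal Abelian.

## II. Proof of main theorems

### A. Lemmas

The following lemmas are proved in Sec. III. In Lemmas 1 and 2, $\mathcal B$ is a component with more than one node.

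**Lemma 1.** *All operators $\pm P$ with $P\in\mathcal B^-$ lie in one $K$-orbit $\Omega$. For every node $G\in\mathcal B$ and every $g\in e^{i\mathfrak g}$, the operator $\Pi_{\mathfrak p}(gGg^\dagger)$ lies in the convex hull of $\Omega$.*

**Lemma 2.** *Every Hermitian $Y$ of trace norm at most one satisfies $\sum_{P\in\mathcal B^-}(\mathrm{Tr}\,YP)^2\le|\mathcal A_{\mathcal B}|$.*

**Lemma 3.** *Fix gates $j_1,\dots,j_t$, probabilities $p_i$, and traceless Hermitian operators $D_i$ on a subspace $W$, with $\|D_i\|\le1$. Suppose $\sum_ip_i(\mathrm{Tr}\,\omega D_i)^2\le\delta$ for all states $\omega$ on $W$. Put $\eta_i=\tau_W(B_{j_i}D_i)$ and $\bar\eta=\sum_ip_i\eta_i$. Then*

$$M(\theta)\ge\frac{\bar\eta^2}{\delta},\qquad R_N(\theta)\ge\frac{\bar\eta^2}{2e(4+N\delta)}.$$

**Lemma 4.** *Let $H_1,\dots,H_t$ be generators and $g_1,\dots,g_t\in e^{i\mathfrak g}$. If each $g_i$ is a product of fewer than $b$ gates and $T\ge2bt$, then some $\theta$ and gates $j_i$ give $A_{j_i}=g_iH_ig_i^\dagger$. For independent uniform angles, such gates exist to any fixed accuracy with probability tending to one as $T\to\infty$.*

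**Lemma 5.** *Let $\mathfrak s\subset\mathfrak g_{\mathcal B}$ be a simple ideal. If $\sigma\mathfrak s\ne\mathfrak s$, then $\kappa_{\mathcal B}=h_{\mathfrak s}+1$. Otherwise $\kappa_{\mathcal B}\ge1+h_{\mathfrak s}/2$. If $\mathfrak s=\mathfrak{su}(m)$ and $\sigma$ is an inner automorphism of it, then $\kappa_{\mathcal B}\ge m$.*

**Lemma 6.** *Every compact simple $\mathfrak s$ has a random linear map $\mathcal R:\mathfrak s\to\mathfrak s$ with Abelian range and $\mathbb E\mathcal R=\mathrm{id}$ such that, in every unitary representation,*

$$\mathbb E(\mathcal RA)^2\le22h_{\mathfrak s}\|A\|^2I\qquad(A\in\mathfrak s).$$

### B. Proof of Theorem 1

*Part (a).* Different components commute, so we treat them separately. An isolated node is measured directly, with variance at most four.

For any other component, put $\Pi_k=\Pi_{k\mathfrak ak^\dagger}$. Conjugation by a Pauli string preserves $\mathfrak a$, $K$ and Haar measure. Hence the law of $k\mathfrak ak^\dagger$ is invariant under both $K$ and the Pauli group.

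The map $\mathbb E\Pi_k$ on $\mathfrak p$ commutes with Pauli conjugations, so the nodes are its eigenvectors. It also commutes with $K$, so Lemma 1 makes all its eigenvalues equal. Its trace is $\dim\mathfrak a$, which gives

$$\kappa_{\mathcal B}\,\mathbb E\Pi_k=\Pi_{\mathfrak p}. \tag{7}$$

Equation (4) is the outcome of the observable $2\kappa_{\mathcal B}\Pi_kA_j$ in the state $\omega=V\rho'V^\dagger$. By Eqs. (6) and (7), it is unbiased. Its second moment is $4\,\mathrm{Tr}[\omega S(\Pi_{\mathfrak p}A_j)]$, where

$$S(A)=\kappa_{\mathcal B}^2\,\mathbb E(\Pi_kA)^2 .$$

For an active node $P$ and any Pauli string $Q$, we have $QS(P)Q=S(\pm P)=S(P)$. Thus $S(P)$ is a multiple of the identity. By Eq. (7), the multiple is $\tau(S(P))=\kappa_{\mathcal B}$. Covariance under $K$ gives $S=\kappa_{\mathcal B}I$ on all of $\Omega$.

The function $A\mapsto\mathrm{Tr}[\omega S(A)]$ is a nonnegative quadratic form, hence convex. By Lemma 1, it is at most $\kappa_{\mathcal B}$ at $\Pi_{\mathfrak p}A_j$. Averaging over $N$ copies proves (a).

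*Part (b).* Choose a component with $\kappa_{\mathcal B}=\kappa$, and list its active nodes as $P_i$. Conjugation by $e^{i\pi G/4}$ sends a string $P$ that anticommutes with $G$ to $iGP$. So each $P_i$ is, up to sign, a generator conjugated by fewer than $\ell$ gates. Lemma 4 supplies angles with $A_{j_i}=\pm P_i$.

Take $W$ to be the whole space, $p_i$ uniform, and $D_i=\pm V^\dagger P_iV$ with the same signs. Equation (6) gives $\eta_i=1$. Lemma 2, which is trivial for an isolated node, allows $\delta=1/\kappa$. Lemma 3 now gives both lower bounds, and (a) gives $M=\kappa$.

For random angles, keep the same $D_i$. An error $\gamma$ in $A_{j_i}$, in operator norm, changes $\eta_i$ by at most $\gamma$. By Lemma 4, $M\ge(1-\gamma)^2\kappa$ with probability tending to one, for every $\gamma\in(0,1)$.

*Part (c).* Let $t=\lfloor T/2\ell\rfloor$. By (b), we may assume $t<\mathcal X\le4^n$. Draw $P_1,\dots,P_t$ independently and uniformly from $\mathcal B^-$. Using Schatten norms, put

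$$\mathcal U=\{X:\|X\|_2\le1,\ \|X\|_1\le\sqrt2\|X\|_2\},\qquad Z=\sup_{X\in\mathcal U}\sum_i|\mathrm{Tr}\,P_iX|^2 .$$

Lemma 3.1 of Liu [16], with rank parameter two, gives a universal $c_0$ such that, for independent random signs $\varepsilon_i$,

$$\mathbb E_\varepsilon\sup_{X\in\mathcal U}\Big|\sum_i\varepsilon_i|\mathrm{Tr}\,P_iX|^2\Big|\le c_0n^3\sqrt Z .$$

Lemma 2, applied to the Hermitian and anti-Hermitian parts of $X$, gives $\mathbb E|\mathrm{Tr}\,P_iX|^2\le4/\kappa$. Symmetrization then yields $\mathbb EZ\le4t/\kappa+2c_0n^3\sqrt{\mathbb EZ}$, so $\mathbb EZ\le8t/\kappa+4c_0^2n^6$.

The set $\mathcal U$ contains all pure states. By convexity, some sample therefore admits $\delta=8/\kappa+4c_0^2n^6/t$. The argument of (b), applied to this sample, proves (c). ∎

### C. Proof of Theorem 3(a) and (b)

*Part (a).* Let $\mathcal R$ be the identity on the centre and an independent map from Lemma 6 on each simple ideal. Its range is Abelian.

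Fix $A\in\mathfrak g$ with $\|A\|\le1$, and restrict to an irreducible subspace. The components $A_{\mathfrak s}$ act on different tensor factors, so their spectral widths sum to at most two. Each is traceless, so $\sum_{\mathfrak s}\|A_{\mathfrak s}\|\le2$ on this subspace. Independence gives

$$\mathbb E(\mathcal RA)^2=A^2+\sum_{\mathfrak s}\big[\mathbb E(\mathcal RA_{\mathfrak s})^2-A_{\mathfrak s}^2\big]\le(1+88h)I\le89hI .$$

Complete $E_\pm$ to an instrument with a third outcome, and apply it to $\rho'$. On outcome $\pm$, measure the range of $\mathcal R$ and report $\pm2$ times the value of $\mathcal RA_j$. On the third outcome, report zero. By Eq. (5), this estimate is unbiased and has second moment at most $4\cdot89h$.

*Part (b).* Let $r$ be the rank of $\mathfrak s$. For a state $\omega$, let $Y\in\mathfrak s$ represent the functional $A\mapsto\mathrm{Tr}\,\omega A$. Schur's lemma gives

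$$\mathbb E_g(\mathrm{Tr}\,\omega\, gG_{\mathfrak s}g^\dagger)^2=\frac{|Y|^2|G_{\mathfrak s}|^2}{\dim\mathfrak s}. \tag{8}$$

In a Cartan subalgebra containing it, $Y$ is a convex combination of weights. Hence $|Y|\le|\mu|$ for some weight $\mu$.

Conjugate $G_{\mathfrak s}$ into this subalgebra. As $w$ runs over the Weyl group, the numbers $\langle w\mu,G_{\mathfrak s}\rangle$ have mean zero and mean square $|\mu|^2|G_{\mathfrak s}|^2/r$. They are eigenvalues of $G_{\mathfrak s}$ on one $\mathfrak g$-irreducible subspace, so they lie in an interval of length two. Their variance is therefore at most one. Thus Eq. (8) is at most $r/\dim\mathfrak s=1/(h_{\mathfrak s}+1)$.

Put $D_g=\frac i2[O_W,gG_{\mathfrak s}g^\dagger]$ on $W$. It is traceless, has norm at most two, and averages to zero. By Eq. (5), $\mathrm{Tr}\,\omega D_g$ is a difference of two expectations of $gG_{\mathfrak s}g^\dagger$, with weights summing to at most one. Hence

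$$\mathbb E_g(\mathrm{Tr}\,\omega D_g)^2\le\frac1{h_{\mathfrak s}+1}.$$

By Carathéodory's theorem, a finitely supported law $(p_i,g_i)$ reproduces the first two moments of $gG_{\mathfrak s}g^\dagger$. Use Lemma 4 to obtain $A_{j_i}=g_iGg_i^\dagger$. The compression of $B_{j_i}$ to $W$ differs from $D_{g_i}$ by an operator independent of $i$. Therefore $\sum_ip_i\tau_W(B_{j_i}D_{g_i})=\eta$.

Lemma 3 with $D_i=D_{g_i}/2$ gives $M\ge\eta^2(h_{\mathfrak s}+1)$. Random angles are handled as in Theorem 1(b). ∎

Theorems 2 and 3(c) are proved in Sec. IV.

## III. Lemmas for main theorems

*Proof of Lemma 1.* If nodes $P,Q$ anticommute, rotations about the node $iPQ$ carry $P$ through $\pm P$ and $\pm Q$. So all signed nodes of $\mathcal B$ are conjugate under $e^{i\mathfrak g_{\mathcal B}}$. When $P$ and $Q$ are both active, this rotation lies in $K$.

As observed in Ref. [3], a component has diameter at most two. Indeed, if $P_0,P_1,P_2,P_3$ began a shortest path, the node $iP_1P_2$ would shorten it. Two distinct commuting active nodes $P,Q$ therefore have a common neighbour $R$. One of $R$ and $iPR$ is active, and both anticommute with $P$ and $Q$. The same choice shows that every active node has an active neighbour. This proves the first claim.

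The second claim is a case of Duistermaat's convexity theorem [15], and we give a direct argument. We may assume that $G\in\Omega$ and $g\in e^{i\mathfrak g_{\mathcal B}}$. Given $X\in\mathfrak p$, let $X^+$ and $G^+$ be $K$-conjugates of $X$ and $G$ in the chamber of (F3). Both are dominant, so (F4) gives

$$\langle X,\Pi_{\mathfrak p}(gGg^\dagger)\rangle=\langle X,gGg^\dagger\rangle\le\langle X^+,G^+\rangle\le\max_{Y\in\Omega}\langle X,Y\rangle .$$

Thus no hyperplane separates the point from the convex hull of $\Omega$. ∎

*Proof of Lemma 2.* Put $X=\sum_{P\in\mathcal B^-}(\mathrm{Tr}\,YP)P$. Then $|X|^2=\mathrm{Tr}\,YX\le\|X\|$. By (F3), $X$ is conjugate to some $\sum_{P\in\mathcal A_{\mathcal B}}x_PP$. Hence $\|X\|\le\sum_P|x_P|\le|\mathcal A_{\mathcal B}|^{1/2}|X|$, and so $|X|^2\le|\mathcal A_{\mathcal B}|$. ∎

*Proof of Lemma 3.* We use the Fisher-information method of Gill and Massar [17] and a two-point argument in the style of Ref. [5]. Fix a strategy with worst-case error $R$, and consider the states

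$$\rho'_x=\frac{I_W+\sum_ix_iD_i}{\dim W}.$$

For any POVM on $W$, let $\omega_y$ be the effect of outcome $y$, normalized to unit trace. Relative to $x=0$, the outcome has density $1+\sum_ix_iz_i(y)$, where $z_i(y)=\mathrm{Tr}\,\omega_yD_i$. These functions satisfy $|z_i|\le1$, $\mathbb E_0z_i=0$ and $\sum_ip_iz_i^2\le\delta$.

Fix $\gamma\in(0,1)$, and give the $x_i$ independent cosine-squared priors on $[-\gamma/t,\gamma/t]$. Each prior has Fisher information $\pi^2t^2/\gamma^2$, and the outcome density is at least $1-\gamma$. Let $I_i(x)$ be the Fisher information of the whole record about $x_i$. The chain rule, which allows adaptivity, gives $\sum_ip_iI_i(x)\le N\delta/(1-\gamma)$.

The derivative of $\partial_{j_i}C$ with respect to $x_i$ is $2\eta_i$. The van Trees inequality [17] therefore reads

$$R\,\big(\mathbb EI_i+\pi^2t^2/\gamma^2\big)\ge4\eta_i^2 .$$

Average with weights $p_i$ and use $\sum_ip_i\eta_i^2\ge\bar\eta^2$. Letting $N\to\infty$ and then $\gamma\to0$ gives the first bound.

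For the second, let $J_i=\mathbb E_0\sum_{k=1}^Nz_i(y_k)^2$, so that $\sum_ip_iJ_i\le N\delta$. Compare $x=0$ with the point whose only nonzero coordinate is $x_i=s\le1/2$. Since $-\log(1+u)\le-u+u^2$ for $|u|\le1/2$, the relative entropy between the two records is at most $s^2J_i$.

By the Bretagnolle–Huber inequality [18], the two laws have common mass at least $\frac12e^{-s^2J_i}$. The two targets differ by $2s\eta_i$, so $2R\ge s^2\eta_i^2e^{-s^2J_i}$. Choosing $s^2=1/(4+J_i)$ gives $2eR(4+J_i)\ge\eta_i^2$. Averaging over $i$ completes the proof. ∎

*Proof of Lemma 4.* Read the circuit from its output end. Build $g_1$ using one nonzero angle per layer. Set the next layer to zero, so that its copy of $H_1$ has $A_j=g_1H_1g_1^\dagger$. Then build $g_1^\dagger$, and continue with $g_2$. Each target takes fewer than $2b$ layers.

For random angles, fix an accuracy. The closure of $e^{i\mathfrak g}$ is compact, so it has an arbitrarily fine finite net of products of gates with angles in $(-\pi,\pi)$. Divide the circuit into sufficiently long blocks of fixed length.

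Whatever the product of the blocks already read, one of finitely many angle patterns in the next block approximately undoes it and then performs the construction above. The angles fall sufficiently near that pattern with conditional probability at least some fixed $p>0$. All of the first $m$ blocks fail with probability at most $(1-p)^m$. ∎

*Proof of Lemma 5.* The algebra $\mathfrak g_{\mathcal B}$ is a direct sum of ideals of the form $\mathfrak s+\sigma\mathfrak s$. Pauli conjugations commute with $\sigma$ and permute these ideals. By (F1), the sum over one orbit is an ideal spanned by nodes. An ideal containing a node contains its neighbours, so this sum is all of $\mathfrak g_{\mathcal B}$.

The summands are thus isomorphic as algebras with involution. We may therefore compute $\kappa_{\mathcal B}=\dim\mathfrak p/\dim\mathfrak a$ inside $\mathfrak s+\sigma\mathfrak s$.

If $\sigma\mathfrak s\ne\mathfrak s$, then $\mathfrak p=\{X-\sigma X:X\in\mathfrak s\}$, and the ratio is $\dim\mathfrak s/r=h_{\mathfrak s}+1$.

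Otherwise, put $a=\dim\mathfrak a$. In the ordering of (F3), the roots vanishing on $\mathfrak a$ are generated by at most $r-a$ simple roots. Each irreducible part of this subsystem has Coxeter number at most $h_{\mathfrak s}$, by comparing heights of highest roots. So at most $(r-a)h_{\mathfrak s}$ roots vanish on $\mathfrak a$, and at least $ah_{\mathfrak s}$ do not. By (F3), $\dim\mathfrak p\ge a+ah_{\mathfrak s}/2$.

Finally, an inner involution of $\mathfrak{su}(m)$ is conjugation by $\mathrm{diag}(I_a,-I_{m-a})$ in some basis, with $a\le m/2$. The ratio is then $2a(m-a)/a\ge m$. ∎

*Proof of Lemma 6.* Normalize so that $\|A\|=1$ in the given representation. Inner automorphisms preserve this norm.

*Rank $r\le8$.* Write $A=A_0+\sum_{\alpha>0}(x_\alpha X_\alpha+y_\alpha Y_\alpha)$. Here $A_0$ lies in a Cartan subalgebra, and $X_\alpha,Y_\alpha$ is an orthonormal basis of the real root plane. Averaging $A^2$ over the maximal torus gives

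$$A_0^2+\tfrac12\sum_\alpha(x_\alpha^2+y_\alpha^2)(X_\alpha^2+Y_\alpha^2)\le I .$$

Let $\mathcal R$ keep one of the $rh_{\mathfrak s}+1$ terms of $A$, chosen uniformly, and multiply it by $rh_{\mathfrak s}+1$. Then $\mathbb E(\mathcal RA)^2\le2(rh_{\mathfrak s}+1)I\le17h_{\mathfrak s}I$.

*Rank $r\ge9$.* Now $\mathfrak s$ is $\mathfrak{so}(m)$, $\mathfrak{su}(m)$ or $\mathfrak{sp}(m)$, with $m\ge9$. Its elements are $m\times m$ matrices over the reals, complex numbers or quaternions, which have real dimension $\beta=1,2,4$. Write

$$A=A_0+\sum_eA_e,\qquad A_e=\sum_{u=1}^\beta a_{e,u}L_{e,u}.$$

Here $A_0$ is the diagonal part, $e$ runs over unordered pairs of indices, and the $L_{e,u}$ are the standard basis of that off-diagonal entry. All products below are taken in the given representation.

Averaging $A$ over diagonal sign matrices of determinant one leaves $A_0$, so $\|A_0\|\le1$. Next, average $A^2$ over all diagonal matrices in the group. The signs cancel all cross terms between different parts of $A$, and each off-diagonal entry becomes uniform on its sphere. Hence

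$$\frac1\beta\sum_e\Big(\sum_ua_{e,u}^2\Big)\sum_uL_{e,u}^2\le I .$$

Choose $u$ independently and uniformly for each $e$, and put $\hat A_e=\beta a_{e,u}L_{e,u}$. Then $\mathbb E\hat A_e=A_e$, and the last inequality gives

$$\sum_eA_e^2\le\sum_e\mathbb E\hat A_e^2\le\beta^2I .$$

Round $m$ up to an even number $m'$, and draw a uniform perfect matching on $m'$ indices. Discard the pair containing the dummy index, if there is one. Let $\mathcal R_1A=(m'-1)\sum_e\hat A_e$, summed over the matching. Disjoint pairs commute, so the range is Abelian. Moreover, $\mathbb E\mathcal R_1A=A-A_0$ and

$$\mathbb E(\mathcal R_1A)^2=(m'-1)\sum_e\mathbb E\hat A_e^2+\frac{m'-1}{m'-3}\sum_{e\cap f=\emptyset}A_eA_f .$$

Sorting ordered pairs $(e,f)$ by the size of their intersection gives

$$\sum_{e\cap f=\emptyset}A_eA_f=(A-A_0)^2-\sum_{v=1}^m\Big(\sum_{e\ni v}A_e\Big)^2+\sum_eA_e^2\le(4+\beta^2)I .$$

Since $(m'-1)/(m'-3)\le9/7$, we obtain $\mathbb E(\mathcal R_1A)^2\le[(m+2)\beta^2+6]I$.

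The diagonal matrices form the zero space, one Cartan subalgebra, or an orthogonal sum of three Cartan subalgebras. In the first two cases, let $\mathcal R_0A=A_0$. In the third, let $\mathcal R_0$ be three times the projection onto one of them, chosen uniformly. Such a projection is a torus average, so $\mathbb E(\mathcal R_0A)^2\le9I$.

Take $\mathcal R=2\mathcal R_0$ or $2\mathcal R_1$ with equal probability. Then $\mathbb E\mathcal R=\mathrm{id}$ and

$$\mathbb E(\mathcal RA)^2\le2[(m+2)\beta^2+15]I\le22h_{\mathfrak s}I,$$

because $h_{\mathfrak s}\ge m-2$, $h_{\mathfrak s}=m$ and $h_{\mathfrak s}=2m$ in the three cases. ∎

## IV. Inequalities for main theorems

### A. Preliminaries and proof of Theorem 3(c)

Put $f(x)=x-1/x$. Let $W'$ be a $\mathfrak g$-irreducible subspace, and let $\mathfrak s_i$ be the simple ideals that act nontrivially on it. Denote their ranks, Coxeter numbers and tensor-factor dimensions by $r_i$, $h_i$ and $m_i$. Since $m_i\ge2$, we have $\sum_im_i\le\dim W'$. By (F2), $r_i\le\min\{h_i,m_i\}-1$. Therefore

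$$\dim\mathfrak s_i=r_i(h_i+1)\le\min\{m_if(h_i),\ m_ih_i-1\}. \tag{9}$$

The centre contributes at most one dimension on $W'$, so $\dim\mathfrak g|_{W'}\le h\dim W'$. Summing over a decomposition of the Hilbert space proves Theorem 3(c). ∎

### B. Proof of Eq. (2) and its equality case

For every simple ideal, Lemma 5 gives $\kappa\ge1+h_i/2\ge2$. Hence

$$2f(\kappa)\ge h_i+2-\frac4{h_i+2}\ge h_i+1, \tag{10}$$

and the two ends are equal only if $\kappa=h_i=2$.

Decompose the Hilbert space into minimal subspaces $W$ invariant under both $\mathfrak g$ and $O$. It suffices to prove

$$\dim\mathfrak g|_W\le f(\kappa)\dim W. \tag{11}$$

Choose a $\mathfrak g$-irreducible $W'\subset W$. Then either $W=W'$ or $W=W'\oplus OW'$.

*(i) $W=W'$.* The centre acts by scalars and anticommutes with $O$, so it acts as zero. It remains to show that $\dim\mathfrak s_i\le m_if(\kappa)$ for each $i$.

If $m_i\ge2r_i$, this follows from Eq. (10). Otherwise $\mathfrak s_i=\mathfrak{su}(m_i)$, acting in its defining or dual representation. If $\sigma$ moves $\mathfrak s_i$, Lemma 5 gives $\kappa\ge m_i+1$. If it does not, then $O$ intertwines $W$ with its twist by $\sigma$. By (F2), $\sigma$ is then inner on $\mathfrak s_i$, and Lemma 5 gives $\kappa\ge m_i$. In both cases $\dim\mathfrak s_i=m_if(m_i)\le m_if(\kappa)$.

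*(ii) $W=W'\oplus OW'$.* The centre acts by opposite scalars on the two halves and contributes at most one dimension. The simple ideals acting on $W$ are the $\mathfrak s_i$ and their images under $\sigma$.

If $\sigma\mathfrak s_i=\mathfrak s_i$, Eq. (10) gives

$$\dim\mathfrak s_i\le2f(\kappa)(m_i-1)\le2m_if(\kappa)-3 .$$

Otherwise $\kappa\ge h_i+1$, so $f(\kappa)\ge f(h_i)+1$. Equation (9) then gives $\dim(\mathfrak s_i+\sigma\mathfrak s_i)\le2m_if(\kappa)-4$. Summing proves Eq. (11) with strict inequality. If no simple ideal acts, it follows from $1<2f(\kappa)$.

This proves Eq. (2). Now suppose that equality holds and $\kappa>2$. Every $W$ must be of type (i), and Eq. (10) is strict. Each factor is therefore $\mathfrak{su}(m_i)$ with $m_i=\kappa\ge3$. The equality $\sum_im_i=\prod_im_i$ leaves a single factor. Hence $\mathfrak g=\bigoplus_W\mathfrak{su}(W)$, with $2^n/\kappa$ blocks.

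The commutant of $\mathfrak g$ is spanned by the block projectors, so it is Abelian and commutes with $O$. By (F1), it is spanned by a stabilizer group $\mathcal S$. The algebra $\mathfrak g$ consists of the Hermitian operators that commute with the projectors and are orthogonal to them. Its nodes are thus as stated in Theorem 2. Conversely, the second row of the first table gives equality for these algebras. ∎

### C. Proof of Eq. (3)

Reference [3] makes three assumptions: no two gates can be merged by commuting them past the others, every component affects $O$, and a final segment of bounded length can realize any product of two rotations about nodes.

Under these assumptions, its Lemmas 2–5 give $\mathcal F\le qw$. Here $w$ is the largest number of nodes, within one of the $q$ components, that have identical commutation relations with all nodes and with $O$. It remains to show that $\kappa w\le2^{n-q+1}$.

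View Pauli strings as vectors in the symplectic space $\mathbb F_2^{2n}$. Let $V_x$ be the span of the $x$th of these components, and let $Z_x$ be its radical. Write $\dim V_x/Z_x=2k_x$, so that $k_x\ge1$. The $V_x$ are mutually orthogonal, and $Z_0=\sum_xZ_x$ is isotropic and orthogonal to all of them. Hence $\dim Z_0+\sum_xk_x\le n$. For a component $x$ attaining $\kappa$, this gives

$$2^{k_x}|Z_0|\le2^{n-q+1}. \tag{12}$$

The nonzero vectors of $V_x/Z_x$ can be partitioned into $2^{k_x}+1$ maximal isotropic subspaces with zero removed [19]. Every node of the component has a nonzero image. Its active nodes therefore split into at most $2^{k_x}+1$ commuting classes, and $\kappa\le2^{k_x}+1$.

Adding one of the $w$ equivalent nodes to each of them gives $w$ distinct vectors of $Z_0$ orthogonal to $O$. There are two cases.

- If $O$ is not orthogonal to $Z_0$, then $w\le|Z_0|/2$, so $\kappa w\le2^{k_x}|Z_0|$.
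- If $O$ is orthogonal to $Z_0$, pairing with $O$ is represented by a nonzero vector of $V_x/Z_x$. The class containing that vector has no active node. Thus $\kappa\le2^{k_x}$, and again $\kappa w\le2^{k_x}|Z_0|$.

Equation (12) completes the proof of Theorem 2. ∎
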